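# Asymptotically Optimal Recovery Thresholds for Secure Multi-Party Batch Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** The GCSA-NA codes of Chen, Jia, Wang and Jafar compute $L=\ell K_c$ matrix products, securely against $X$ colluding servers, with recovery threshold $pmn(\ell+1)K_c+2X-1$. With no more resources per server, we achieve
$$(1+o(1))\max\{Lmn,\ K_cpm,\ K_cpn\}+2X$$
for all large, sufficiently unbalanced partitions, and we prove a matching lower bound. The error term is polynomially small. It is uniform in the batch size, the collusion level and the number of stragglers. For $\ell=1$ and $m=n$, the result covers all $p\le n^{1/2-\varepsilon}$.

## 1. Problem and results

### Model

Two sources hold independent uniform batches $\mathbf A\in(F^{\lambda\times\kappa})^L$ and $\mathbf B\in(F^{\kappa\times\mu})^L$ over a finite field $F$. Using independent private randomness, each source sends a share to each of $S$ servers. The servers may also distribute randomness among themselves, independent of the inputs and shares. This is the *strong security* of [1]. Each server then sends one answer to a master.

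A *code with threshold $R$* must satisfy three conditions:

- Any $R$ answers determine the $L$ products, denoted $\mathbf{AB}$.
- Any $X$ servers learn nothing about the inputs.
- All $S$ answers together reveal nothing beyond $\mathbf{AB}$.

Let $m\mid\lambda$, $p\mid\kappa$, $n\mid\mu$ and $L=\ell K_c$, and put $q=p/\ell$. Theorem 1 of [1] achieves
$$R=pmn(\ell+1)K_c+2X-1$$
when $|F|\ge S+L$. Each server multiplies a $\frac\lambda m\times\frac\kappa q$ matrix by a $\frac\kappa q\times\frac\mu n$ matrix and adds a mask.

Call a code *within budget* if each server's two shares and its answer contain at most $\frac{\lambda\kappa}{mq}$, $\frac{\kappa\mu}{qn}$ and $\frac{\lambda\mu}{mn}$ symbols, respectively.

### Best previous results

Zhu, Yan and Tang [2] improve [1] for small $X$, with leading term $((\ell+1)K_c-1)pmn$. Later polynomial codes for a single product [6] refine the dependence on $X$ but keep the term $pmn$.

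For $\ell=1$, Yu and Avestimehr [3], extending [4], achieve $2Lr+2X-1$, where $r$ is the tensor rank of $m\times p$ by $p\times n$ multiplication. Zhu and Tang [5] give a grouped version. For $m=n$ and $p=\lceil n^\beta\rceil$, the best rank bounds are:

- $r=n^{2+o(1)}$ for $\beta\le1/2$, by Uznański [8] and Amanov, van den Berg and Zuiddam [9], building on OpenAI [7];
- $r=O_\beta(n^2)$ for $\beta<0.172$, by Lee [10].

For $\ell=1$ and $0<\beta<1/2$, the comparison is as follows.

| Result | Threshold |
|---|---|
| [1] | $2Lpn^2+2X-1$ |
| [2] | at least $(2L-1)pn^2$ |
| [3] with [8, 9] | $2Ln^{2+o(1)}+2X$ |
| [3] with [10], for $\beta<0.172$ | $C_\beta Ln^2+2X$, with $C_\beta\ge2$ |
| **Theorem 1** | $(1+n^{-\delta})Ln^2+2X$ |
| **Lower bound (Theorem 2)** | $Ln^2+2X$ |

### New results

Let $s_1\le s_2\le s_3$ be the numbers $m,q,n$ in increasing order, and put
$$V=Ls_2s_3=\max\{Lmn,\ K_cpm,\ K_cpn\}.$$

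**Theorem 1.** For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $s_0$ with the following property. Suppose that $s_2\ge s_0$, that $\lambda/m,\ \kappa/q,\ \mu/n\ge s_2^{\varepsilon}$, and that
$$\frac{\log s_1}{\log s_2}+\frac{\log s_1}{\log s_3}\le1-\varepsilon.\tag{1}$$
Then for every $X$ there is an integer
$$R\le(1+s_2^{-\delta})V+2X$$
such that a code within budget with threshold $R$ exists whenever $R\le S\le|F|$.

Each server performs one matrix product, no larger in any dimension than in [1], and adds a mask. The servers exchange only $S-1$ masks. Encoding takes $\widetilde O(\log^2S)$ operations per uploaded symbol. Decoding is linear and takes $\widetilde O(\log^2R)$ operations per downloaded symbol.

These operation counts exclude input-independent precomputation.

**Theorem 2.** Every code within budget with a linear decoder has $R\ge V+2X$. The same holds for arbitrary decoders once $\kappa$ is large enough in terms of the other parameters. Encoders and server computations are unrestricted.

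Thus the optimal threshold under (1) is $(1+o(1))V+2X$. When $q\ge1$, the corresponding term in [1] is at least $2s_1V$. The download part of Theorem 2, $R\ge Lmn+2X$, was known in closely related models [11, 12].

The main work is the following algebraic statement. Write $\langle a,b,c\rangle$ for $a\times b$ by $b\times c$ multiplication, and $P\odot T$ for $P$ independent copies of $T$. Write $T\le T'$ if $T(u,v)=\phi T'(fu,gv)$ for some linear maps $f,g,\phi$.

**Theorem 3.** For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $D_0$ with the following property. If $D\ge D_0$, $M,N\ge2$ and $\frac{\log D}{\log M}+\frac{\log D}{\log N}\le1-\varepsilon$, then over every field
$$\langle M,D,N\rangle\le P\odot\langle1,h,1\rangle,\qquad P\le(1+D^{-\delta})MN,\qquad h\le D^\varepsilon.$$
Each of the three linear maps, and its transpose, costs $O_\varepsilon(\log D)$ operations per corresponding variable on the right side.

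In words, $MN$ inner products of length $D$ are linear combinations of barely more than $MN$ much shorter inner products. The range of shapes is that of [8]. The new point is that the subpolynomial loss in the number of outputs becomes $1+o(1)$.

**Scope.** The constants $\delta$ and $s_0$ are not explicit. We claim no improvement for small partitions or outside (1). Section 7 shows why the range is natural.

**Credit for methods.** Lemma 4 is a variant of cross-subspace alignment [13] with noise alignment [1]. The finite degenerations in Lemmas 7 and 8 are adapted from [7, 8]. Those papers evaluate them on Strassen's spectrum [14], which cannot see subexponential losses. We use different invariants, which track the number of outputs up to a factor $1+o(1)$. Truncating tensor powers, as in Lemma 6 and Section 6, is inspired by [15]. The study of near-quadratic algorithms for very thin products goes back to [16].

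## 2. Proof of Theorem 2

Fix $R$ servers and a value of the server randomness. Split these servers into sets $\mathcal X,\mathcal T,\mathcal O$ with $|\mathcal X|,|\mathcal T|\le X$ and $|\mathcal O|=\max(R-2X,0)$. It suffices to prove $|\mathcal O|\ge V$.

By security, we can choose for every $\mathbf A$ a valid sharing whose restriction to $\mathcal X$ is one fixed value. Do the same for $\mathbf B$ and $\mathcal T$. Then the answers $Y_{\mathcal X}$ depend only on $\mathbf B$, and $Y_{\mathcal T}$ only on $\mathbf A$. Put $a=\lambda\kappa/(mq)$ and $y=\lambda\mu/(mn)$.

**Linear decoders.** We have
$$\mathbf{AB}=f(\mathbf A)+g(\mathbf B)+\Lambda Y_{\mathcal O}$$
with $\Lambda$ linear. The alternating sum over $(\mathbf A,\mathbf B),(\mathbf A,0),(0,\mathbf B),(0,0)$ shows that every $\mathbf{AB}$ lies in the image of $\Lambda$. Products span the output space, so $|\mathcal O|y\ge L\lambda\mu$. This is $|\mathcal O|\ge Lmn$.

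If $\mathbf A$ and $\mathbf A'$ have the same shares on $\mathcal O$, then $(\mathbf A-\mathbf A')\mathbf B$ does not depend on $\mathbf B$. Hence $\mathbf A=\mathbf A'$. So $|\mathcal O|a\ge L\lambda\kappa$, which is $|\mathcal O|\ge Lmq$. Symmetrically, $|\mathcal O|\ge Lqn$.

**Arbitrary decoders.** The shares of $\mathbf A$ on $\mathcal O$, together with $Y_{\mathcal T}$, determine $\mathbf{AB}$ for every $\mathbf B$. They therefore determine $\mathbf A$, so $|\mathcal O|a+Xy\ge L\lambda\kappa$. Once $a>Xy$, integrality gives $|\mathcal O|\ge Lmq$. The bound $Lqn$ is symmetric.

Next choose sets $\mathcal A,\mathcal B$ of inputs, each of density at least $|F|^{-Xy}$, on which $Y_{\mathcal T}$ and $Y_{\mathcal X}$ respectively are constant. Every nonzero linear functional of $\mathbf{AB}$ is a bilinear form of rank at least $\kappa$. By Cauchy–Schwarz (Lindsey's lemma), every nontrivial character of $\mathbf{AB}$ has mean at most $|F|^{Xy-\kappa/2}$ in absolute value on $\mathcal A\times\mathcal B$.

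If $\kappa>2(Xy+L\lambda\mu)$, Fourier inversion shows that $\mathbf{AB}$ takes all $|F|^{L\lambda\mu}$ values there. Only $Y_{\mathcal O}$ varies, so $|\mathcal O|y\ge L\lambda\mu$. ∎

## 3. Theorem 3 implies Theorem 1

**Lemma 4.** Suppose $\mathbf{AB}$ is a linear function of $P$ products $GH$ of shape $\langle a,b,c\rangle$, with each $G$ linear in $\mathbf A$ and each $H$ linear in $\mathbf B$. Let $g\ge1$, $t=\lceil P/(2g)\rceil$, and
$$R=2(g+1)t+2X-1\le S\le|F|.$$
Then there is a code with threshold $R$ in which each server performs one product. Its shape is obtained by multiplying any chosen one of $a,b,c$ by $2g$.

*Proof.* Pad with zero products and form $gt$ pairs $(GH,G'H')$, indexed by $i\le g$ and $j\le t$. Assign them distinct monic irreducible quadratics $f_{ij}\in F[z]$. There are enough, since $|F|(|F|-1)/2\ge gt$. Put $\Delta_i=\prod_jf_{ij}$ and $\Delta=\prod_i\Delta_i$.

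To enlarge $b$, choose matrix polynomials $\hat A_i,\hat B_i$ of degree less than $2t+X$, uniformly subject to
$$\hat A_i\equiv[\,G\ \ zG'\,],\qquad \hat B_i\equiv\begin{bmatrix}H\\H'\end{bmatrix}\pmod{f_{ij}}.$$
Let $\Pi=\sum_i(\Delta/\Delta_i)\hat A_i\hat B_i$, which is one product of concatenated matrices. Modulo $f_{ij}$, it is a unit times $GH+zG'H'$.

To enlarge $c$, choose $\hat A$ of degree less than $2gt+X$ and $\hat B_i$ of degree less than $2t+X$, uniformly subject to
$$\hat A\equiv G+zG',\qquad \hat B_i\equiv[\,H\ \ H'\,]\pmod{f_{ij}}.$$
Let $\Pi=\hat A[\hat B_1\cdots\hat B_g]$. Its $i$th block modulo $f_{ij}$ determines $GH$ and $G'H'$. Enlarging $a$ is the transposed construction.

In each case $\deg\Pi<R$, and $\mathbf{AB}=\Lambda\Pi$ for a fixed linear map $\Lambda$ on matrix polynomials of degree less than $R$. Choose distinct points $\alpha_s\in F$. Server $s$ receives the two factors of $\Pi$ evaluated at $\alpha_s$. One server samples $Z$ uniformly from $\ker\Lambda$ and distributes the masks $Z(\alpha_s)$. Server $s$ answers $(\Pi+Z)(\alpha_s)$.

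Any $R$ answers determine $\Pi+Z$, and hence $\mathbf{AB}$. Given the inputs, $\Pi+Z$ is uniform on $\Lambda^{-1}(\mathbf{AB})$, so the master learns nothing more.

Each encoding polynomial is a fixed lift plus $\Delta_i$ or $\Delta$ times a uniform polynomial of degree less than $X$. These moduli have no roots in $F$. Thus any $X$ shares are uniform and independent of the inputs. The masks are independent of the inputs and shares. ∎

**Proof of Theorem 1.** Take $s_0$ large. Call the matrix dimension corresponding to $s_1$ *thin*. Padding with zeros, cut the other two dimensions into $\lceil s_2\rceil$ and $\lceil s_3\rceil$ parts. These parts fit the budget. Cut the thin dimension more finely, into
$$D=\lceil\max(s_1,1)\,s_2^{\varepsilon/4}\rceil$$
parts. If the budget allows thin size $b_0\ge s_2^\varepsilon$, each part has size at most $2b_0s_2^{-\varepsilon/4}$.

By (1), $D\le s_2$ and Theorem 3 applies with $\varepsilon/16$. Permute its three dimensions so that $D$ is in the thin position, and substitute blocks for scalars. Then $\mathbf{AB}$ is a linear function of $(1+s_2^{-\Omega(1)})V$ products, each of thin size at most $2b_0s_2^{-3\varepsilon/16}$.

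Apply Lemma 4 in the thin dimension with $g=\lfloor s_2^{\varepsilon/16}\rfloor$. A server's thin size is at most $4b_0s_2^{-\varepsilon/8}\le b_0$. The threshold is at most
$$(1+1/g)(1+s_2^{-\Omega(1)})V+2g+2X+1\le(1+s_2^{-\delta})V+2X.$$
The operation counts follow from those in Theorem 3, together with standard fast Chinese remaindering, evaluation and interpolation. ∎

## 4. Invariants that preserve the number of outputs

Notation in Sections 4–6 is independent of the coding parameters. Until stated otherwise, the field is algebraically closed.

A *tensor* is a surjective bilinear map $T:U\times V\to W$ between nonzero finite-dimensional spaces. We also view it as a trilinear form. Its legs $1,2,3$ are the two inputs and the output. Put $d(T)=\dim W$.

Let $\langle r\rangle$ denote $r$ independent scalar products. Let $h*T=\langle1,h,1\rangle\otimes T$, the sum of $h$ evaluations of $T$ on independent inputs.

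We often use the following fact.

**(F)** Every bilinear map from $U\times V$ to the output space of a tensor $T'$ is a sum of at most $d(T')\dim U$ maps of the form $T'(fu,gv)$.

To see this, choose an output basis of vectors $T'(u_i,v_i)$. Write each coordinate of the given map as a sum of $\dim U$ products of linear forms, and absorb those forms into $u_i$ and $v_i$. The same argument works with Laurent polynomial coefficients.

For tensors with the **same** output dimension $d$, write $T\le_\eta T'$ if there are linear maps $f,g,\phi$ and a subspace $E$ with $\dim E\le\eta d$ such that
$$T(u,v)-\phi T'(fu,gv)\in E\quad\text{for all }u,v.$$
The errors $\eta$ add under composition and under tensor products. Write $T\preceq T'$ if $T^{\otimes k}\le_{\eta_k}T'^{\otimes k}$ with $\eta_k\to0$. This is a preorder compatible with $\otimes$.

A *potential* is a real function $\sigma$ on tensors that is monotone under $\preceq$ and satisfies
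$$\sigma(T\otimes T')=\sigma(T)+\sigma(T'),\qquad\sigma(\langle r\rangle)=0,\qquad\sigma(\langle1,2,1\rangle)=\ln2.$$
Comparing powers of $h$ with powers of two gives $\sigma(h*T)=\sigma(T)+\ln h$. By (F),
$$|\sigma(T)|\le2\ln(d(T)\dim U).\tag{2}$$

**Lemma 5 (duality).** If $\sigma(T)<0$ for every potential, then there are positive integers $c,h,k$ such that
$$c\odot T^{\otimes I}\preceq h*\langle c\,d(T)^I\rangle$$
for every positive multiple $I$ of $k$.

*Proof.* Take the Grothendieck group of isomorphism classes of tensors under $\otimes$. Let $\mathcal G$ be the subgroup of differences $[T_2]-[T_1]$ with $d(T_1)=d(T_2)$. The differences with $T_1\preceq T_2$ form a submonoid $\mathcal G^+$, which contains $e=[\langle1,2,1\rangle]$. Define
$$\rho(g)=\inf\{j/k:\ j\in\mathbb Z,\ k\ge1,\ je-kg\in\mathcal G^+\}.$$
By (F), $\rho<\infty$. It is subadditive, and $\rho(kg)=k\rho(g)$ for $k\ge1$. Put $d=d(T)$ and $g_0=[T]-[\langle d\rangle]$.

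Suppose $\rho(g_0)\ge0$. Then $\rho$ is finite everywhere, since $\rho(g_0)\le\rho(g)+\rho(g_0-g)$. Hahn–Banach on $\mathcal G\otimes\mathbb Q$ gives an additive $\psi\le\rho$ with $\psi(g_0)=\rho(g_0)$.

Since $\rho(\pm e)\le\pm1$, we have $\psi(e)=1$. Since $\rho(-g)\le0$ for $g\in\mathcal G^+$, we have $\psi\ge0$ on $\mathcal G^+$. Hence
$$T'\longmapsto(\ln2)\,\psi([T']-[\langle d(T')\rangle])$$
is a potential that is nonnegative at $T$. This is a contradiction.

So $\rho(g_0)<0$, and $-kg_0=[T_2]-[T_1]$ for some $k$ and some $T_1\preceq T_2$. For a suitable $T_3$, this means
$$T^{\otimes k}\otimes T_2\otimes T_3\cong\langle d^k\rangle\otimes T_1\otimes T_3.$$
With $C=T_2\otimes T_3$, we get $T^{\otimes k}\otimes C\preceq\langle d^k\rangle\otimes C$. Iterating replaces $k$ by any multiple $I$.

Put $c=d(C)$. By (F), $\langle c\rangle\preceq h_0*C$ and $C\preceq h_0*\langle c\rangle$ for some $h_0$. Take $h=h_0^2$. ∎

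Say that $T'$ *degenerates* to $T$ if, in suitable output bases,
$$T'_a(f(t)u,g(t)v)=t^{w_a}\bigl(T_a(u,v)+O(t)\bigr)\qquad(1\le a\le d(T)).\tag{3}$$
Here the $w_a$ are integers, and $f,g$ have Laurent polynomial entries.

This includes $T\le T'$. It also includes the usual weighting operation: delete some variables, give the others integer weights so that every term has nonnegative weight, and keep the terms of weight zero.

**Lemma 6 (degeneration).** Suppose $T'$ degenerates to $T:U\times V\to W$, and put $\eta=1-d(T)/d(T')$. Then every potential satisfies
$$\sigma(T)\le\sigma(T')+\ln4+\eta\ln N,\qquad N=d(T')^3\dim U.$$
If $\eta=0$, then $\sigma(T)\le\sigma(T')$.

*Proof.* Replace $T,T'$ by $d(T')\odot T$ and $d(T)\odot T'$. This changes no potential and makes the output dimensions equal. Identify the output spaces so that (3) holds on a fraction $1-\eta$ of the coordinates. Call the other coordinates *bad*, and give them weight $w_a=0$.

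Let $Q=T'(f(t)\,\cdot,g(t)\,\cdot)$ and write
$$(t^{w_a}T_a)_a=Q+E_1+E_2,$$
where $E_1$ is supported on the good coordinates and $E_2$ on the bad ones. In coordinate $a$, the map $Q+E_2$ has order at least $w_a$, while $E_1$ has order at least $w_a+1$. By (F), each of $E_1,E_2$ is a sum of at most $N$ evaluations of $T'$ over Laurent polynomials.

Fix $\gamma>0$ and expand the $k$th tensor power. Keep the terms with at most $\gamma k$ factors $E_1$ and at most $(\eta+\gamma)k$ factors $E_2$. Their sum $H$ is a sum of at most $3^kN^{(\eta+2\gamma)k}$ evaluations of $T'^{\otimes k}$.

Consider an output word $I$ with at most $(\eta+\gamma)k$ bad letters, and let $w_I$ be its total weight. Terms with too many factors $E_2$ vanish at $I$. Therefore
$$H_I=t^{w_I}(T^{\otimes k})_I+(\text{terms of order greater than }w_I+\gamma k).$$

Let $\bar w$ be the mean of the $w_a$. Add up the coefficients of $H$ whose exponents lie within $\gamma k/2$ of $k\bar w$. The result equals $T^{\otimes k}$ at each such word $I$ whose weight lies in this window. By the law of large numbers, these words form a fraction $1-o(1)$ of all outputs.

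All exponents are $O(k)$, so extracting the coefficients multiplies the number of evaluations by $O(k^2)$. Thus $T\preceq h*T'$ for every integer $h>3N^{\eta+2\gamma}$. For small $\gamma$ we may take $h=\lfloor3N^\eta\rfloor+1\le4N^\eta$. This proves the inequality.

If $\eta=0$, apply the inequality to tensor powers and divide by the exponent. ∎

Fix a potential and define
$$x=-\frac{\sigma(\langle2,1,1\rangle)}{\ln2},\qquad y=-\frac{\sigma(\langle1,1,2\rangle)}{\ln2}.$$
For a tensor with output dimension $d$ and potential $\sigma$, put
$$\Phi_1=d(\sigma+y\ln d),\qquad\Phi_2=d(\sigma+x\ln d),\qquad\Phi_3=e^\sigma.$$

An *$i$-sum* is a sum of tensors that share leg $i$ and use disjoint variables on each other leg. The $i$-sum of two identical copies of $T$ is $T\otimes\langle1,1,2\rangle$, $T\otimes\langle2,1,1\rangle$ or $2*T$, for $i=1,2,3$ respectively. By direct substitution, its $\Phi_i$ value is $2\Phi_i(T)$.

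**Lemma 7 (shared legs).** If $T$ is an $i$-sum of $T_1,\dots,T_r$, then $\Phi_i(T)\ge\sum_a\Phi_i(T_a)$.

*Proof.* Assume $r\ge2$. By symmetry it suffices to treat $i=1$ and $i=3$. Define a probability vector by $\pi_a\propto d(T_a)$ if $i=1$, and by $\pi_a\propto e^{\sigma(T_a)}$ if $i=3$. Let $H$ be its entropy, and put $\bar\sigma=\sum_a\pi_a\sigma(T_a)$. The claim is equivalent to
$$\sigma(T)\ge\bar\sigma-yH\quad(i=1),\qquad\sigma(T)\ge\bar\sigma+H\quad(i=3).\tag{4}$$

*Typical words.* The power $T^{\otimes k}$ is an $i$-sum indexed by words. Keep the words in which each letter $a$ occurs $\pi_ak\pm k^{2/3}$ times. There are $J=e^{kH+o(k)}$ of them, and we number their tensors $T^{(1)},\dots,T^{(J)}$. This discards a fraction $o(1)$ of the outputs if $i=1$, and none if $i=3$.

Each $T^{(w)}$ is isomorphic to the product of
$$T_*=\bigotimes_aT_a^{\otimes\lceil\pi_ak-k^{2/3}\rceil}$$
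with a tensor whose dimensions are $e^{o(k)}$. Let $\Sigma=\bigoplus_wT^{(w)}$. By (F), $c\odot T_*\preceq h*\Sigma$ for some $c$ and some $h=e^{o(k)}$. Hence $\sigma(\Sigma)\ge k\bar\sigma-o(k)$.

*Separation.* If $i=1$, let $B$ be a power of two in $[kJ,2kJ)$. If $i=3$, let $B=\lceil J/k\rceil$. Tensor with the form
$$K=\sum_{g+a=b}\xi_g\eta_a\zeta_b,\qquad1\le a\le B,\quad2\le b\le J+B,$$
placing $\xi$ on the shared leg. If $i=1$, then $1\le g\le J$ and $\zeta$ is the output. If $i=3$, then $g$ ranges over all $J+2B-2$ differences $b-a$. In both cases $K$ is polynomial multiplication. Interpolation gives $K\le\langle d(K)\rangle$, so $\sigma(K)\le0$.

Delete the variables with $g\notin[1,J]$. In block $w$, also delete those with $b\notin[w+1,w+B]$. This keeps a fraction $B/(J+B-1)$ of the remaining outputs if $i=1$, and $J/(J+2B-2)$ if $i=3$. Both fractions tend to one.

Give the shared variables with index $g$ weight $g^2$. In block $w$, give index $a$ weight $2wa+w^2$, and index $b$ weight $-2wb$. Every term then has weight $(g-w)^2$. The terms of weight zero form $\Sigma\otimes\langle1,1,B\rangle$ if $i=1$, and $B*\Sigma$ if $i=3$.

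All dimensions are $e^{O(k)}$, so the loss in Lemma 6 is $o(k)$. Also $\ln B=kH+o(k)$. Apply Lemma 6 to this degeneration of $T^{\otimes k}\otimes K$, divide by $k$, and let $k\to\infty$. This gives (4). ∎

## 5. An inequality for all potentials

Let $\mathbf n=(n_1,n_2,n_3)$ be positive integers, and let $\{i,j,k\}=\{1,2,3\}$. Define
$$C_k(\mathbf n)=\sum_{0\le a<n_i,\ 0\le b<n_j}\xi_a\eta_b\zeta_{a+b},$$
with $\xi,\eta,\zeta$ on legs $i,j,k$. It does not depend on $n_k$. By interpolation, $C_k(\mathbf n)\le\langle n_i+n_j-1\rangle$. Write $\Delta_j$ for the forward difference in $n_j$.

**Lemma 8.** The function $\Phi_i(C_k(\mathbf n))$ is concave in $n_j$, and
$$\Delta_j\Phi_i(C_k(\mathbf n))\ge\frac{\Phi_i(C_k(\mathbf n))+\Phi_i(C_j(\mathbf n))}{n_1+n_2+n_3-1}.$$

*Proof.* Write $\varphi(b)$ for the value of this function at $n_j=b$. Both degenerations below delete no variables. Thus Lemma 6 applies without loss, whichever leg is the output.

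*Concavity.* Let $\mathcal P_b$ be the space of polynomials in $z$ of degree less than $b$. The $i$-sum of two identical copies of $C_k$ is the form of the map $(f,(g_1,g_2))\mapsto(fg_1,fg_2)$. For $b\ge2$, the maps $g\mapsto(-zg,g)$ and $(g_1,g_2)\mapsto g_1+zg_2$ give an exact sequence
$$0\to\mathcal P_{b-1}\to\mathcal P_b^2\to\mathcal P_{b+1}\to0.$$
These maps commute with multiplication by $f$. In adapted bases, multiplication is therefore block triangular, and scaling removes the off-diagonal block. What remains is an $i$-sum of the convolutions with lengths $b-1$ and $b+1$. Lemma 7 gives $2\varphi(b)\ge\varphi(b-1)+\varphi(b+1)$.

*Slope.* Put $\pi=n_1+n_2+n_3-1$, and replace $n_j$ by $n_j+t\pi$ in $C_k$. Call $\eta_b$ *light* if $b\bmod\pi<n_j$. Call $\zeta_c$ *light* if $c\bmod\pi<n_i+n_j-1$. Give the other $\eta$ variables weight $1$ and the other $\zeta$ variables weight $-1$. All remaining weights are zero.

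A light $\eta$ occurs only with light $\zeta$ variables of the same period, so no term has negative weight. The terms with both variables light form $t+1$ copies of $C_k(\mathbf n)$. The terms with neither variable light form $t$ copies of $C_j(\mathbf n)$, with the $\xi$ basis reversed. Thus
$$\varphi(n_j+t\pi)\ge(t+1)\varphi(n_j)+t\,\Phi_i(C_j(\mathbf n)).$$
By concavity, $\varphi(n_j+1)-\varphi(n_j)\ge(\varphi(n_j+t\pi)-\varphi(n_j))/(t\pi)$. The claim follows. ∎

**Proposition 9.** For every potential and all positive integers $u,v$,
$$ux+vy\ge\frac{uv}{u+v}.$$

*Proof.* Put $\mathbf r=(u,v,u+v)$, $\sigma_k(\mathbf n)=\sigma(C_k(\mathbf n))$ and $(c_1,c_2,c_3)=(-y,-x,1)$. Let $\tau\to\infty$, and put $s=(u+v)\tau$. We claim that for $\mathbf n=\tau\mathbf r+O(1)$ and $\{i,j,k\}=\{1,2,3\}$,
$$\Delta_j\sigma_k=o(1),\qquad s\,\Delta_j\sigma_k\ge\frac{\sigma_j-\sigma_k}2+c_i-o(1).\tag{5}$$
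The denominator in Lemma 8 is $2s+O(1)$. By (2), all potentials at arguments of size $O(\tau)$ are $O(\ln\tau)$.

Suppose first that $i\in\{1,2\}$. Both $C_j$ and $C_k$ have output dimension $s+O(1)$. Increasing $n_j$ by one increases $d=d(C_k)$ by one. Hence
$$\Delta_j\Phi_i(C_k)=(d+1)\Delta_j\sigma_k+\sigma_k-c_i\ln d-c_i+o(1).$$
The concave sequence $\Phi_i(C_k)$ has absolute value $O(\tau\ln\tau)$ on $[1,2n_j]$. Its increment at $n_j$ is therefore $O(\ln\tau)$, which gives $\Delta_j\sigma_k=O(\ln\tau/\tau)$. By Lemma 8, the same increment is at least $(\sigma_j+\sigma_k)/2-c_i\ln d-o(1)$. This proves (5).

Suppose next that $i=3$. Lemma 8, together with the concavity and positivity of $\Phi_3$, gives
$$\frac{1+e^{\sigma_j-\sigma_k}}{2s+O(1)}\le e^{\Delta_j\sigma_k}-1\le\frac1{n_j-1}.$$
So $\Delta_j\sigma_k=O(1/\tau)$, and (5) follows from $e^z\ge1+z$.

Now put $\Gamma(\tau)=\sum_kr_k\sigma_k(\tau\mathbf r)$. Moving from $\tau\mathbf r$ to $(\tau+1)\mathbf r$ takes $r_j$ unit steps in direction $j$. Sum (5) over these steps. The antisymmetric terms cancel, leaving
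$$s\bigl(\Gamma(\tau+1)-\Gamma(\tau)\bigr)\ge\sum_{j\ne k}r_jr_kc_i-o(1)=2\bigl(uv-(u+v)(ux+vy)\bigr)-o(1).$$
If the proposition fails, summing over $\tau$ gives $\Gamma(\tau)\ge c\ln\tau$ for some $c>0$ and all large $\tau$.

On the other hand, $\sigma_3\le0$ by interpolation. The outputs of $C_2$ are $\sum_{a<n_1}\xi_a\zeta_{a+b}$ for $b<n_3$. Cutting the range of $a$ into $g$ intervals gives
$$C_2(\mathbf n)\preceq g*C_2(\lceil n_1/g\rceil,n_2,n_3).$$
The last convolution has $n_3$ outputs and is a restriction of $\langle\lceil n_1/g\rceil+n_3-1\rangle$. By Lemma 6,
$$\sigma_2(\tau\mathbf r)\le\ln g+\ln4+O(\ln\tau/g).$$
Take $g=\lceil\ln\tau\rceil$, and argue symmetrically for $\sigma_1$. Then $\Gamma(\tau)\le O(\ln\ln\tau)$, a contradiction. ∎

## 6. Proof of Theorem 3

**Step 1: parameters.** Fix an integer $w>4/\varepsilon$. Put
$$u=\left\lfloor w\min\left(\frac{\log M}{\log D},\frac4\varepsilon\right)\right\rfloor-1,$$
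and define $v$ in the same way from $N$. Then
$$M\ge D^{(u+1)/w},\qquad N\ge D^{(v+1)/w},\qquad\frac wu+\frac wv\le\frac w{w-2}\left(1-\frac\varepsilon2\right)<1.$$
Only finitely many pairs $(u,v)$ occur for a given $\varepsilon$, so we treat them as constants. Put $r=2(u+w+1)$.

**Step 2: an exact finite identity.** We show that over an algebraically closed field, for arbitrarily large $J$, there is an identity
$$T_1:=\langle M_1,D_1,N_1\rangle\le P_1\odot\langle1,h_1,1\rangle,\qquad P_1\le\frac r{r-1}M_1N_1,\tag{6}$$
where
$$D_1=2^{wJ},\qquad D_1\le M_1\le2^{(u+1/4)J},\qquad D_1\le N_1\le2^{vJ},\qquad h_1\le2^{J/4}.$$

By Proposition 9, every potential satisfies
$$\sigma(\langle2^u,2^w,2^v\rangle)=(w-ux-vy)\ln2<0.$$
Apply Lemma 5 with $I$ so large that $c,h\le2^{I/4}$. Since $\langle c,1,1\rangle\preceq\langle c\rangle$, we get
$$\langle c2^{uI},2^{wI},2^{vI}\rangle\preceq h*\langle c2^{(u+v)I}\rangle.$$
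Take the $j$th tensor power and put $J=Ij$. This gives $\langle M_0,D_1,N_0\rangle\le_\eta h_1*\langle M_0N_0\rangle$, with $\eta\to0$ as $j\to\infty$. The product is thus known modulo a space $E$ of matrices with $\dim E\le\eta M_0N_0$.

Consider the closure of the $GL_{M_0}\times GL_{N_0}$ orbit of $E$ in the Grassmannian. By Borel's fixed point theorem, it contains a subspace fixed by all pairs of invertible upper triangular matrices. Such a subspace is spanned by the matrix units of a Young diagram. This diagram has at most $\eta M_0N_0$ cells. It therefore contains no cell $(a,b)$ with both $a>\sqrt\eta M_0$ and $b>\sqrt\eta N_0$.

Having zero intersection with a fixed subspace is an open condition. So there are subspaces $U',V'$, of dimensions $M_1\ge(1-\sqrt\eta)M_0$ and $N_1\ge(1-\sqrt\eta)N_0$, with $(U'\otimes V')\cap E=0$.

Restrict the columns of the first input to $U'$ and the rows of the second input to $V'$. Their product lies in $U'\otimes V'$, so it is recovered exactly and linearly. For small $\eta$, this proves (6). Fix such an identity with $2^{J/4}\ge r$.

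**Step 3: all fields.** An identity (6) over $\overline{\mathbb Q}$ has coefficients in a number field. It can be reduced modulo a prime ideal above each of all but finitely many primes. For each remaining prime, use an identity over the algebraic closure of that prime field.

Thus every field $F$ has an extension $F'$ of degree $e=O_\varepsilon(1)$ over which (6) holds with bounded $J$. We work over $F'$ in the next step.

**Step 4: amplification.** Let $T=r\odot T_1$ and $d=rM_1N_1$. Since $(r-1)P_1\le d$, the first $r-1$ copies of $T_1$ are the image of $d$ bilinear forms, each of rank at most $h_1$, under a surjective linear map. Denote this vector of forms by $Q$. Complete the surjection to an invertible matrix $\phi$, and write
$$T=\phi(Q+E').$$
Then $\phi E'$ vanishes outside the last copy. Every coordinate of $E'$ has rank at most $rM_1D_1\le2^{rJ/2}$.

In $(Q+E')^{\otimes k}$, keep only the terms with at most $2k/r$ factors $E'$. Each of the $d^k$ resulting coordinates has rank at most
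$$(2h_1)^k\,2^{Jk}\le2^{2Jk}.$$

After applying $\phi^{\otimes k}$, the result is exact on every copy of $T_1^{\otimes k}$ whose index in $\{1,\dots,r\}^k$ has at most $2k/r$ letters equal to $r$. By Hoeffding's inequality, there are $G\ge(1-\exp(-2k/r^2))r^k$ such copies. Giving them the same second input yields
$$\langle GM_1^k,D_1^k,N_1^k\rangle\le d^k\odot\langle1,2^{2Jk},1\rangle\quad\text{over }F'.$$

The output map is $\phi^{\otimes k}$. The input maps of each kept term are Kronecker products of $k$ fixed matrices. Each of these matrices has at least as many rows as columns, because $D_1\le M_1,N_1$. Applying the factors one at a time costs $O(k)$ operations per variable on the right side. The same holds for the transposes.

**Step 5: descent and tiling.** Multiplying an $F'$-matrix by an $F$-matrix is an $F$-product with $e$ times as many rows. An $F'$-inner product of length $h$ consists of $e$ bilinear forms over $F$, each of rank at most $eh$. Hence, over $F$,
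$$\langle eGM_1^k,D_1^k,N_1^k\rangle\le(ed^k)\odot\langle1,e2^{2Jk},1\rangle.\tag{7}$$

Let $k$ be least with $D_1^k\ge D$. Then $k=\Theta(\log D)$ and $2^{Jk}=O(D^{1/w})$. The inner products in (7) have length $O(D^{2/w})$, which is at most $D^\varepsilon$ for large $D$. Also,
$$eGM_1^k=O(MD^{-1/(2w)}),\qquad N_1^k=O(ND^{-1/w}).$$
Tile the $M\times N$ output with copies of (7), padding with zeros. The number of inner products is
$$P=\left\lceil\frac M{eGM_1^k}\right\rceil\left\lceil\frac N{N_1^k}\right\rceil ed^k\le\bigl(1+O(D^{-1/(2w)})\bigr)\frac{r^k}G\,MN.$$
Since $r^k/G\le1+D^{-\Omega(1)}$, this is at most $(1+D^{-\delta})MN$ for large $D$. All constants depend only on $\varepsilon$. This proves Theorem 3, and with it Theorem 1. ∎

## 7. The exponent 1/2

Take $\ell=1$, $m=n$ and $p=\lceil n^\beta\rceil$. Consider a code with linear encoding and decoding whose servers perform the budgeted product $C=\langle\lambda/m,\kappa/p,\mu/n\rangle$. Setting all randomness to zero gives
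$$L\odot\bigl(\langle n,p,n\rangle\otimes C\bigr)\le R\odot C.$$

By Strassen's theorem [14], asymptotic rank is the maximum of the additive, multiplicative, restriction-monotone tensor invariants. Apply each such invariant and cancel its value at $C$. This gives $R\ge Ln^{\omega(1,\beta,1)}$, where $\omega(1,\beta,1)$ is the rectangular matrix multiplication exponent.

Vassilevska Williams [17, Corollary 2], as quoted in [10], proves that the dual exponent is at most $1/2$. That is, $\omega(1,\beta,1)>2$ for every $\beta>1/2$. For such codes, the conclusion of Theorem 1 therefore fails for every $\beta>1/2$. Theorems 1–3 do not use this result.
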